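# Rank two affine manifolds in $\mathcal H(2,2)$ and $\mathcal H(3,1)$: a proof by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Aulicino–Nguyen classification of rank two affine manifolds in the genus three strata with two zeros. We deform a surface in the direction of a second holomorphic form tangent to the manifold, and compute residues at the zeros. The proof uses no cylinder deformations and no earlier classification of orbit closures.

## 1. Introduction

An *affine manifold* $\mathcal M$ is a properly immersed connected submanifold of a stratum that is defined in period coordinates by real homogeneous linear equations. At a point $(C,\omega)$ with zero set $\Sigma$, let $T\subset H^1(C,\Sigma;\mathbb C)$ be its tangent space, and let $V$ be the image of $T$ in $H^1(C;\mathbb C)$. The *rank* of $\mathcal M$ is $\frac12\dim V$.

Write $\widetilde{\mathcal H}^{\rm hyp}(2)$ and $\widetilde{\mathcal H}^{\rm odd}(2)$ for the loci of unramified double covers of surfaces in $\mathcal H(2)$ in the two components of $\mathcal H(2,2)$. Write $\widetilde{\mathcal Q}(\kappa)$ for the locus of orienting double covers of $\mathcal Q(\kappa)$.

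**Theorem** (Aulicino–Nguyen [AN]).

1. *There is no rank two affine manifold in $\mathcal H(3,1)$.*
2. *The only one in $\mathcal H^{\rm hyp}(2,2)$ is $\widetilde{\mathcal H}^{\rm hyp}(2)=\widetilde{\mathcal Q}(1^2,-1^2)$, of dimension four.*
3. *The only ones in $\mathcal H^{\rm odd}(2,2)$ are $\widetilde{\mathcal H}^{\rm odd}(2)\subset\widetilde{\mathcal Q}(4,-1^4)$, of dimensions four and five.*

**Previous proofs.** The 68-page proof in [AN] analyses cylinder diagrams. It relies on the classification in $\mathcal H(4)$ by Nguyen–Wright [NW] and Aulicino–Nguyen–Wright [ANW].

The simplest previous proof I know is Apisa's [A1], which covers all strata in genus three. It is a few pages long, but it rests on substantial classification theorems: those for geminal subvarieties [AW2], for subvarieties of minimal homological dimension [A2], and for subvarieties with a nested free cylinder [AW1]. Its inductive step also reruns the arguments of [AW1, §12].

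**What is new.** The statement is that of [AN], and only the strata with two zeros are treated here. The proof is new. Beyond standard algebraic geometry it uses only the three results in §2.1, none of which classifies orbit closures.

The idea is as follows. Each surface in $\mathcal M$ carries a second holomorphic form $x\omega$ tangent to $\mathcal M$, and we flow in that direction. In all cases but one, a few residues show that the function $x$ evolves by a Riccati equation. This forces $\omega$ to come from a quotient curve. In the remaining case the flow is an explicit vector field on the coefficients of a plane quartic.

Two ingredients are borrowed. Lemma 1 is a form of the Ahlfors–Rauch variational formula, which was applied to linear manifolds by Möller [M] and Mirzakhani–Wright [MW]. The degree comparison in Lemma 4 follows an idea of Yu–Zuo [YZ] and Bainbridge–Habegger–Möller [BHM].

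## 2. Background

From now on $\mathcal M$ has rank two and lies in $\mathcal H(3,1)$ or $\mathcal H(2,2)$. Thus $\dim\mathcal M$ is $4$ or $5$. The zeros are $p,\tilde p$, of orders $m\ge\tilde m$.

### 2.1. Quoted results

**(W)** (Wright [W, Theorem 1.5].) The rank times the degree of the field of definition is at most the genus. Hence $\mathcal M$ is defined over $\mathbb Q$, and square-tiled surfaces are dense in it.

**(F)** (Filip [F1], [F2].) $\mathcal M$ is an irreducible algebraic variety. Over it, $H^1(C)=V\oplus V^\perp$ is a splitting of variations of Hodge structure. A holomorphic form whose absolute class lies in $V$ has its relative class in $T$.

The last assertion is trivial if $\dim\mathcal M=5$. If $\dim \mathcal M=4$, it is the torsion theorem [F2, Theorem 1.3 and Remark 1.5]: one rational relation expresses $\int_p^{\tilde p}\alpha$ through absolute periods for all holomorphic $\alpha\in V$. Taking $\alpha=\omega$ shows that this relation defines $T$ inside the preimage of $V$.

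**(CM)** (Chen–Möller [CM, §3, Theorem 1.1 and §5].) After a finite cover, a Teichmüller curve gives a semistable family $f:\mathcal C\to S$ over a complete curve, with disjoint sections $p,\tilde p$. The form $\omega$ spans a line subbundle $\mathcal L$ of positive degree in $\mathcal E=f_*\omega_{\mathcal C/S}$, and $\omega_{\mathcal C/S}=f^*\mathcal L(mp+\tilde m\tilde p)$. The sum of Lyapunov exponents, $\deg\mathcal E/\deg\mathcal L$, equals $7/4$ in $\mathcal H(3,1)$ and $5/3$ in $\mathcal H^{\rm odd}(2,2)$.

### 2.2. The four loci

Each locus in the theorem is closed, and in period coordinates it is an eigenspace of the covering involution. So its components are affine manifolds of rank two and of the stated dimension.

A differential in $\mathcal Q(1^2,-1^2)$ or $\mathcal Q(4,-1^4)$ lives on a genus one curve. By Abel's theorem, one pole is determined by the other singularities, which can be chosen generically. So both strata are irreducible.

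A surface in $\mathcal H(2)$ has the form $(h^2=P_5(x),\,dx/h)$, where $P_j$ denotes a polynomial of degree $j$. Its $15$ unramified double covers are obtained by adjoining $\sqrt{x-e}$ or $\sqrt{(x-e)(x-e')}$, for roots $e,e'$ of $P_5$. Move these roots to $0$, or to $\pm2$, and substitute $x=z^2$, or $x=z+1/z$. This gives two irreducible families:
$$\bigl(k^2=P_4(z^2),\ dz/k\bigr),\qquad \bigl(k^2=P_3(z+1/z),\ dz/(zk)\bigr).$$
The hyperelliptic involution swaps the zeros in the first family and fixes them in the second. So these families are $\widetilde{\mathcal H}^{\rm hyp}(2)$ and $\widetilde{\mathcal H}^{\rm odd}(2)$.

The respective involutions $(z,k)\mapsto(-z,k)$ and $(z,k)\mapsto(1/z,k)$ negate $\omega$ and have four fixed points. The first fixes the zeros and the second swaps them. Hence $\widetilde{\mathcal H}^{\rm hyp}(2)\subset\widetilde{\mathcal Q}(1^2,-1^2)$, with equality by dimension, and $\widetilde{\mathcal H}^{\rm odd}(2)\subset\widetilde{\mathcal Q}(4,-1^4)$.

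Since $\mathcal M$ is irreducible of dimension at least four, it remains to prove the following.

**Proposition.** *$\mathcal M$ lies in $\mathcal H(2,2)$. Some nonempty open subset of $\mathcal M$ either consists of unramified double covers of surfaces in $\mathcal H(2)$, or has dimension five and lies in $\widetilde{\mathcal Q}(4,-1^4)$.*

## 3. Tools

We work over a small ball $U$ in the smooth locus of $\mathcal M$, where the cohomology bundles are trivial. All choices are made holomorphically over $U$.

### 3.1. Conormal forms

The space $H^1(C\setminus\Sigma)$ is dual to $H^1(C,\Sigma)$. Let $N\subset H^1(C\setminus\Sigma)$ be the annihilator of $T$. We say that a form is in $N$ if its class is.

By (F), the holomorphic forms have a basis
$$\omega,\qquad x\omega,\qquad \eta=y\omega,$$
in which $\omega,x\omega$ span the holomorphic forms in $T$ (equivalently, in $V$), and $\eta$ spans those in $N$. Here $x,y$ are meromorphic functions on $C$. We are free to rescale them and to add a constant to $x$.

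The forms with at most simple poles on $\Sigma$ make up the annihilator of $H^0(K_C)\subset H^1(C,\Sigma)$. Let $N_1$ be the space of such forms in $N$. It is the annihilator of $T+H^0(K_C)=T\oplus\mathbb C\eta$. Therefore
$$\dim N=7-\dim\mathcal M,\qquad \dim N_1=6-\dim\mathcal M.$$

Near $p$, choose a coordinate $t$ with $\omega=t^m\,dt$, and write
$$x\omega=(a_0+a_1t+\cdots)\,dt,\qquad \eta=(b_0+b_1t+\cdots)\,dt.$$
Tildes denote the same data at $\tilde p$. In $\mathcal H(3,1)$ and $\mathcal H^{\rm hyp}(2,2)$, the point $p$ is not a hyperelliptic Weierstrass point, so $h^0(K_C-2p)=1$. In $\mathcal H^{\rm odd}(2,2)$ we have $h^0(K_C-p-\tilde p)=1$. Thus
$$a_0b_1\ne a_1b_0\ \text{ in the first two cases},\qquad a_0\tilde b_0\ne\tilde a_0b_0\ \text{ in the third}.\tag{1}$$

Near each zero, let $u$ be the primitive of $x\omega$ that vanishes there. Put
$$R(\beta)=\operatorname{Res}_p(u\beta)+\operatorname{Res}_{\tilde p}(u\beta).$$
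The relative class of $x\omega$ is represented by $x\omega-d(\chi u)$, where $\chi$ is a cutoff function equal to $1$ near $\Sigma$. Let $\beta$ be a closed form on $C\setminus\Sigma$ that is meromorphic near $\Sigma$. By Stokes' theorem, the duality pairing is
$$\langle x\omega,\beta\rangle=\int_C x\omega\wedge\beta+2\pi i\,R(\beta).\tag{2}$$
In particular, **$R$ vanishes on every meromorphic form in $N$.**

**Lemma 1.** *If $\zeta\in N_1$, then $x\zeta\in N$. In particular $R(x\eta)=0$.*

*Proof.* Extend $\zeta$ to a section of the bundle $N_1$. Trivialize the family of surfaces smoothly, preserving $t$ and $\tilde t$ near the zeros. Let $\delta$ denote the derivative in a direction $v\in T$.

The form $\delta\omega$ vanishes near $\Sigma$ and represents $v$. The form $\delta\zeta$ lies in $N$ and has at most simple poles, so $R(\delta\zeta)=0$. Differentiating $\omega\wedge\zeta=0$ gives $\omega\wedge\delta\zeta=\zeta\wedge\delta\omega$. By (2),
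$$0=\langle x\omega,\delta\zeta\rangle=\int x\omega\wedge\delta\zeta=\int x\zeta\wedge\delta\omega=-\langle v,x\zeta\rangle.\qquad\blacksquare$$

### 3.2. The flow in the direction $x\omega$

The class $[x\omega]\in T$ is a holomorphic vector field on $U$. Let $s$ be complex time along a trajectory. On the family of punctured surfaces, put $w=\int\omega$ and $u=\int x\omega$, integrating along the same path from a zero. In the local coordinates $(s,w)$, define
$$D=\partial_s+u\,\partial_w.$$
Changing the path or the zero replaces $(w,u)$ by $(w+c(s),\,u+c'(s))$, where $c$ is a relative period of $\omega$. This leaves $D$ unchanged, so $D$ is a globally defined holomorphic vector field.

It acts on forms on the fibres by Lie derivative, and $D\omega=x\omega$. Near a zero, with a dot denoting $\partial_s$ at fixed $t$, we have
$$Dg=\dot g+u\,\frac{dg}{\omega},\qquad D\beta=\dot\beta+d\Bigl(u\,\frac{\beta}{\omega}\Bigr)\tag{3}$$
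for functions $g$ and forms $\beta$. So $D$ preserves meromorphic functions and forms with poles only on $\Sigma$.

The periods of $D\beta$ are the $s$-derivatives of the periods of $\beta$. Hence **$D$ preserves the property of being in $V$, and that of being in $N$.** With (3), this gives:

- **(a)** If $ux$ has no pole on $\Sigma$, then $D(x\omega)\in\operatorname{span}(\omega,x\omega)$.
- **(b)** If $uy$ has no pole on $\Sigma$, then $D\eta\in\mathbb C\eta$.

Say that $x$ is *Riccati* if $Dx=q(x)$ for a polynomial $q=q_2x^2+q_1x+q_0$ whose coefficients are functions on $U$. Put $h=dx/\omega$. At each double pole of $x$, the function $h$ has two *branches*, which are Laurent series in $x^{-1/2}$.

**Lemma 2.** *Suppose $x$ is Riccati. If the leading terms of two branches $H_1,H_2$ of $h$ have constant ratio $c$, then $H_1=cH_2$.*

*Proof.* Since $h=\partial_wx$ and $\partial_wu=x$, we have $Dh=\partial_w(Dx)-xh=(q'(x)-x)h$. So every branch $H(s,x)$ solves the linear equation
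$$\partial_sH+q\,\partial_xH=(q'-x)H.$$
If a nonzero solution has leading exponent $n$, the coefficient of $x^{n+1}$ gives $(n-2)q_2=-1$. So all nonzero solutions have the same leading exponent. The leading terms cancel in the solution $H_1-cH_2$, so it is zero. $\blacksquare$

**Corollary 3.** *Let $\mathcal M\subset\mathcal H(2,2)$. Suppose $x$ is Riccati and $a_0^3/\tilde a_0^3$ is a constant other than $0,\infty,-1$. Then $U$ consists of unramified double covers of surfaces in $\mathcal H(2)$.*

*Proof.* The function $x$ has two double poles, so it has degree four. We have $h^2\sim4x^5/a_0^3$ at $p$ and $h^2\sim 4x^5/\tilde a_0^3$ at $\tilde p$. By Lemma 2, the four branches are $\pm H$ and $\pm cH$, where $c^2=a_0^3/\tilde a_0^3$.

The trace of $h^2$ to $\mathbb C(x)$ is then $2(1+c^2)H^2$. Since $c^2\neq-1$, it follows that $h^2$ is a rational function of $x$. It has poles only where $x=\infty$, so $h^2=P_5(x)$.

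Thus $(x,h)$ maps $C$ with degree two onto a curve of genus at most two, and $\omega$ is the pullback of $dx/h$. That form is therefore holomorphic, and it has a double zero at infinity. So it lies in $\mathcal H(2)$. The cover is unramified by Riemann–Hurwitz. $\blacksquare$

### 3.3. A degree count

**Lemma 4.** *In $\mathcal H(3,1)$ we have $a_0b_0=0$. In $\mathcal H^{\rm odd}(2,2)$ the ratio $a_0:\tilde a_0$ is constant on $U$.*

*Proof.* Consider the Teichmüller curve of a square-tiled surface in $U$, and normalize degrees so that $\deg\mathcal L=1$. The bundle $\mathcal E$ is the canonical extension of the Hodge bundle, so the splitting in (F) extends over the cusps. Thus $\mathcal E/\mathcal L=\mathcal A\oplus\mathcal B$, where the line bundles $\mathcal A,\mathcal B$ are spanned by $x\omega,\eta$.

By adjunction, the cotangent line $\mathcal K$ at $p$ satisfies $\mathcal K^{m+1}\cong\mathcal L$, with $dt^{m+1}$ corresponding to $\omega$. Evaluation at $p$ gives maps $a_0:\mathcal A\to\mathcal K$ and $b_0:\mathcal B\to\mathcal K$. The same holds at $\tilde p$.

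In $\mathcal H(3,1)$, (CM) gives $\deg\mathcal A+\deg\mathcal B=3/4$, while $\deg\mathcal K=1/4$. So one of the two maps vanishes. By (W), $a_0b_0=0$ on all of $U$.

In $\mathcal H^{\rm odd}(2,2)$, (1) shows that each of $\mathcal A,\mathcal B$ has a nonzero map to a line bundle of degree $1/3$. Their degrees sum to $2/3$, so both equal $1/3$. Then $a_0^3$ and $\tilde a_0^3$ are sections of the degree zero bundle $\mathcal A^{-3}\otimes\mathcal L$. So their ratio $\kappa$ is constant on the Teichmüller curve.

By (W), the derivative of $\kappa$ in the direction $\bar\omega$ therefore vanishes on all of $U$. In linear coordinates $w_j$ on $T$ defined over $\mathbb R$, this reads $\sum\bar w_j\,\partial\kappa/\partial w_j=0$. Since $\kappa$ is holomorphic, applying $\partial/\partial\bar w_j$ gives $\partial\kappa/\partial w_j=0$. $\blacksquare$

## 4. The stratum $\mathcal H(3,1)$

The simple zero contributes nothing to $R(x\eta)$, so Lemma 1 gives
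$$a_0\bigl(a_0b_1+\tfrac32a_1b_0\bigr)=0.$$
If $a_0\neq0$, then $b_0=0$ by Lemma 4, and hence $b_1=0$. This contradicts (1). So $a_0=0$ and $a_1\ne0$ throughout $U$.

Thus $x$ has a double pole at $p$ and at most a simple pole at $\tilde p$, and $ux$ has no pole on $\Sigma$. Since $D(x\omega)=(Dx+x^2)\omega$, (a) shows that $x$ is Riccati.

Both branches of $h$ at $p$ have leading term $-2x^3/a_1^2$, so they coincide by Lemma 2. Hence $\mathbb C(x,h)$ is a proper subfield of $\mathbb C(C)$. As $\deg x\le3$, this subfield is $\mathbb C(x)$. So the nonzero holomorphic form $\omega=dx/h$ is pulled back from $\mathbb P^1$, which is impossible. Therefore $\mathcal M\not\subset\mathcal H(3,1)$.

## 5. The component $\mathcal H^{\rm hyp}(2,2)$

The hyperelliptic involution $\iota$ swaps the zeros, fixes $x,y$, and negates $\omega,u$. Take $\tilde t=-t\circ\iota$, so that $\tilde a_0=a_0$. The two zeros contribute equally to each residue sum below.

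Lemma 1 gives $a_0^2b_0=0$. Suppose $a_0\equiv0$. Then $ux=\frac12a_1^2t+\cdots$ with $a_1\ne0$. By (3), $D(x\omega)$ does not vanish at $p$. This contradicts (a), since $\omega$ and $x\omega$ both vanish there.

So $b_0\equiv0$, and $a_0b_1\ne0$ by (1). Now
$$uy=a_0b_1+\bigl(a_0b_2+\tfrac12a_1b_1\bigr)t+\cdots.$$
By (b), $D\eta=c\eta$ for a function $c$ on $U$. In particular $D\eta$ vanishes at $p$, and (3) gives
$$a_0b_2+\tfrac12a_1b_1=0.$$
The form $x\eta\in N$ has only simple poles, so Lemma 1 applies to it. The resulting equation $R(x^2\eta)=0$ reads
$$a_0b_2+\tfrac52a_1b_1=0.$$

Hence $a_1=b_2=0$. The function $x-(a_0/b_1^2)y^2$ then has no poles, so $x=c_1y^2+c_0$ for functions $c_0,c_1$ on $U$. From $D\eta=c\eta$ we get $D(y^2)=2(c-x)y^2$. So $x$ is Riccati, and Corollary 3 proves the Proposition in this case.

## 6. The component $\mathcal H^{\rm odd}(2,2)$

Lemma 1 gives $a_0^2b_0+\tilde a_0^2\tilde b_0=0$. With (1), this yields
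$$(b_0:\tilde b_0)=(\tilde a_0^2:-a_0^2),\qquad a_0^3+\tilde a_0^3\ne0.\tag{4}$$

**Lemma 5.** *$R(g\eta)=0$ for $g=1,\ x,\ x^2,\ Dx$.*

*Proof.* The first two cases hold because $\eta,x\eta\in N$.

Let $\beta$ be a family of meromorphic forms in $N$ with at most double poles. By Lemma 4, $\dot u=cu+O(t^2)$, with the same $c$ at both zeros. Differentiating $R(\beta)=0$ therefore gives $\sum\operatorname{Res}(u\dot\beta)=0$. By (3) and integration by parts,
$$0=R(D\beta)=\sum\operatorname{Res}\bigl(u\,d(u\beta/\omega)\bigr)=-R(x\beta).$$
Taking $\beta=x\eta$ gives $R(x^2\eta)=0$. Taking $\beta=D\eta$ gives $R(x\,D\eta)=0$. Subtracting this from $R(D(x\eta))=0$ gives $R((Dx)\eta)=0$. $\blacksquare$

After shrinking $U$, either all of its curves are hyperelliptic or none is.

### 6.1. Hyperelliptic curves

Both zeros are Weierstrass points, so $x$ and $y$ are even in $t$ and in $\tilde t$. If $a_0\tilde a_0=0$, then (4) shows that $x\eta$ is holomorphic. Being in $N$, it would be a multiple of $\eta$, which is absurd. So $a_0\tilde a_0\ne0$.

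By (4), $R(y\eta)=a_0b_0^2+\tilde a_0\tilde b_0^2$ is a nonzero multiple of $a_0\tilde a_0(a_0^3+\tilde a_0^3)$. Hence $R(y\eta)\neq0$.

By (3), $Dx=-2a_0^2t^{-4}+\cdots$ is even in $t$, and likewise at $\tilde p$. So $Dx+2x^2$ has at most double poles, which means that
$$Dx+2x^2=c_0+c_1x+c_2y.$$
Multiply by $\eta$ and apply $R$. Lemma 5 gives $c_2=0$. So $x$ is Riccati, and Corollary 3 applies by Lemma 4 and (4).

### 6.2. Plane quartics

**Normal form.** In the canonical embedding, $\omega$ is a bitangent. Take it as the line at infinity, with $p=[1:0:0]$ and $\tilde p=[0:1:0]$. The quartic part of the equation is then $X^2Y^2$. The coefficients of $X^3$ and $Y^3$ are nonzero by smoothness. After scaling and translating $X$ and $Y$, the equation is
$$F=X^2Y^2+X^3+Y^3+AX^2+\tilde AY^2+BXY+EX+\tilde EY+G=0,$$
and $\omega=\gamma\,dX/F_Y=-\gamma\,dY/F_X$. The six coefficients and $\gamma$ are functions on $U$, and they determine $(C,\omega)$.

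In the coordinate $z=1/Y$ at $p$, we have $F_X=X^2(1+O(z^3))$ and
$$X=-z^{-2}\bigl(1+Az^2+O(z^3)\bigr),\qquad \omega=\gamma z^2\bigl(1-2Az^2+O(z^3)\bigr)\,dz.\tag{5}$$
The expansions at $\tilde p$ are the *mirror images*: exchange $X$ with $Y$, exchange each letter with its tilded partner, and negate $\gamma$.

The functions $x,y$ are polynomials of degree one in $X,Y$. We may take $x=\mu X+\tilde\mu Y$. By (5),
$$a_0^3=\operatorname{Res}_p(ux^2\omega)=-\gamma^2\mu^3,\qquad \tilde a_0^3=-\gamma^2\tilde\mu^3.$$
By Lemma 4 we can rescale $x$ so that $\mu,\tilde\mu$ are constants. By (4), $\mu^3+\tilde\mu^3\ne0$. By symmetry we may assume $\mu\neq0$. After rescaling $y$, the equation $R(x\eta)=0$ gives
$$y=\tilde\mu^2X-\mu^2Y+\nu$$
for a function $\nu$ on $U$.

The substitution $(X,Y)\mapsto(jX,j^{-1}Y)$ with $j^3=1$ preserves the normal form. So if $\mu^3=\tilde\mu^3$, we may and do take $\mu=\tilde\mu=1$.

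**The flow.** By (3), $DX$ and $DY$ have poles of order at most four, so they are quadratic polynomials in $X,Y$. Also by (3), if $g$ has a pole of order $n$, then $Dg+nxg$ has a pole of order at most $n+1$. The pole orders of $X^2,XY,Y^2$ at $(p,\tilde p)$ are $(4,2),(3,3),(2,4)$. It follows that the quadratic parts of $DX$ and $DY$ are
$$-2\mu X^2-\tilde\mu XY\qquad\text{and}\qquad-\mu XY-2\tilde\mu Y^2.$$

Applying $D$ to $F=0$ gives a polynomial identity
$$\partial_sF+F_X\,DX+F_Y\,DY=\ell F,\qquad \deg\ell\le1,\quad\deg\partial_sF\le2.$$
Its terms of degrees $5$, $4$ and $3$ determine $\ell$, $DX$ and $DY$ uniquely. The remaining terms give $\partial_sF$.

To record the result, let $\mathcal P=\mathbb C[A,\tilde A,B]$, regarded as a ring of functions on $U$. Write $\equiv$ for equality up to adding an element of $\mathcal P$. Then $D=\mu D_1+\tilde\mu\tilde D_1$, where $\tilde D_1$ is the mirror image of $D_1$, and $D_1$ (for which $\ell=4A-6X$) is given by
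$$\begin{aligned}
D_1X&=-2X^2+\tfrac23AX-\tfrac32Y-2\tilde A, &\qquad D_1Y&=-XY+\tfrac43AY+\tfrac94-\tfrac32B,\\
D_1A&=\tfrac83A^2+6\tilde A-4E, & D_1\tilde A&=\tfrac43A\tilde A+6B-\tfrac{27}4,\\
D_1E&\equiv\tfrac{10}3AE-6G, & D_1\tilde E&\equiv\tfrac83A\tilde E+\tfrac32E,\\
D_1B&=2AB+3A-5\tilde E.
\end{aligned}\tag{6}$$

**Lemma 6.** *If $A,\tilde A,B$ satisfy a nontrivial affine relation with constant coefficients, then $E$ and $\tilde E$ do not both lie in $\mathcal P$.*

*Proof.* Suppose they do. By (6), $D\mathcal P\subset\mathcal P$, so $0\equiv DE\equiv-6\mu G$. Then all coefficients of $F$ lie in $\mathcal P$, and so depend on at most two parameters. Counting $\gamma$, we get $\dim\mathcal M\le3$, a contradiction. $\blacksquare$

**Step 1: $\tilde\mu\ne0$.** Otherwise we may take $x=X$ and $y=\nu-Y$. Then $uy$ has no pole on $\Sigma$. By (b), $Dy+xy$ is a multiple of $y$. By (6),
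$$Dy+xy=\nu X-\tfrac43AY+D\nu-\tfrac94+\tfrac32B.$$
So $\nu=0$ and $B=\frac32$ on $U$. Now $DB=0$ gives $5\tilde E=6A$. Applying $D$ again gives $\frac{15}2E\equiv-24E$. Thus $E,\tilde E\in\mathcal P$, contradicting Lemma 6.

**Step 2: two relations.** At $p$ we have
$$u=\gamma\bigl(-\mu z+\tfrac12\tilde\mu z^2+\cdots\bigr),\qquad \eta=-\gamma(\tilde\mu^2+\mu^2z+\cdots)\,dz.$$
These expansions, together with those at $\tilde p$, give
$$R(X\eta)=-\gamma^2\mu\tilde\mu^2,\qquad R(Y\eta)=\gamma^2\mu^2\tilde\mu,\qquad R(XY\eta)=\tfrac32\gamma^2(\tilde\mu^3-\mu^3).$$
By (6), modulo the span of $1$ and $x$,
$$Dx+2x^2=2\mu\tilde\mu XY-\tfrac32(\tilde\mu^2X+\mu^2Y)-\tfrac13(\mu A-\tilde\mu\tilde A)(\mu X-\tilde\mu Y).$$
So Lemma 5 gives
$$4\mu\tilde\mu\,(\mu A-\tilde\mu\tilde A)=27(\mu^3-\tilde\mu^3).\tag{7}$$
Applying $D$ to (7) gives
$$\mu^2\bigl(\tfrac83A^2+6\tilde A-4E\bigr)=\tilde\mu^2\bigl(\tfrac83\tilde A^2+6A-4\tilde E\bigr).\tag{8}$$

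We also need that $\nu\in\mathcal P$. By Lemma 5,
$$0=R(x^2\eta)=-\gamma^2(\mu^3+\tilde\mu^3)\,\nu+R\bigl(x^2(\tilde\mu^2X-\mu^2Y)\omega\bigr).$$
The last term is a sum of residues at triple poles. It therefore involves only the terms displayed in (5) and their mirror images, so it lies in $\gamma^2\mathcal P$. Hence $\nu\in\mathcal P$.

**Step 3: $\dim\mathcal M=5$.** Suppose $\dim\mathcal M=4$. Then $\dim N_1=2$ and $\dim N=3$. By Lemma 1, there are forms $r_1\omega,r_2\omega\in N_1$, not both zero, with
$$(xr_1-r_2)\,\omega=dg.$$
The function $g$ has at most double poles, so it has degree at most one in $X,Y$. Each $r_i$ is a combination of $1,X,Y,XY$, since these span $H^0(K_C+\Sigma)$ after multiplication by $\omega$. Hence
$$xr_1-r_2=cF_X+c'F_Y$$
for some scalars $c,c'$. Both sides have degree at most three, so this is an identity of polynomials.

If $r_1$ had no $XY$ term, it would be a multiple of $y$, and the cubic terms would give $c=c'=0$. But $xy$ contains $X^2$ and $r_2$ does not, so we would get $r_1=r_2=0$.

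We may therefore normalize $r_1=2XY+\cdots$. Then $(c,c')=(\tilde\mu,\mu)$, and $r_2=x_0r_1+\lambda y$ for some scalars $x_0,\lambda$. So $\tilde\mu F_X+\mu F_Y+\lambda y=(x-x_0)r_1$ vanishes on the line $x=x_0$. Explicitly, on that line,
$$2x_0XY+3\tilde\mu X^2+3\mu Y^2+(2\tilde\mu A+\mu B)X+(2\mu\tilde A+\tilde\mu B)Y+\lambda y+\tilde\mu E+\mu\tilde E=0.$$
Substitute $Y=(x_0-\mu X)/\tilde\mu$ and compare powers of $X$.

- The $X^2$ term gives $2\mu\tilde\mu x_0=3(\mu^3+\tilde\mu^3)$, so $x_0$ is constant on $U$.
- In the $X$ term, $\lambda$ has coefficient $(\mu^3+\tilde\mu^3)/\tilde\mu\ne0$. So $\lambda\in\mathcal P$.
- The constant term then gives $\tilde\mu E+\mu\tilde E\in\mathcal P$.

By (8), also $\mu^2E-\tilde\mu^2\tilde E\in\mathcal P$. Since $\mu^3+\tilde\mu^3\ne0$, we conclude that $E,\tilde E\in\mathcal P$. In view of (7), this contradicts Lemma 6.

**Step 4: the involution.** Since $\dim\mathcal M=5$, the space $T$ contains the purely relative classes. So forms in $N$ have no residues. In particular,
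$$0=\operatorname{Res}_p(x\eta)=\gamma(\mu^3-\tilde\mu^3).$$
By our normalization, $\mu=\tilde\mu=1$. Then (7) gives $A=\tilde A$, and (8) gives $E=\tilde E$.

So $(X,Y)\mapsto(Y,X)$ is an involution of $C$. It negates $\omega$ and swaps the zeros. It has fixed points on the line $X=Y$ and is not hyperelliptic, so it has exactly four by Riemann–Hurwitz. Hence $U\subset\widetilde{\mathcal Q}(4,-1^4)$.

This completes the proof of the Proposition, and of the Theorem. $\blacksquare$

## References

[A1] P. Apisa, *A short proof of the classification of higher rank invariant subvarieties in genus three*, arXiv:2409.07603.

[A2] P. Apisa, *Invariant subvarieties of minimal homological dimension, zero Lyapunov exponents, and monodromy*.

[AW1] P. Apisa and A. Wright, *High rank invariant subvarieties*, Ann. of Math. 198 (2023); arXiv:2102.06567.

[AW2] P. Apisa and A. Wright, *Generalizations of the Eierlegende-Wollmilchsau*, arXiv:2011.09452.

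[AN] D. Aulicino and D.-M. Nguyen, *Rank two affine submanifolds in $\mathcal H(2,2)$ and $\mathcal H(3,1)$*, Geom. Topol. 20 (2016), 2837–2904.

[ANW] D. Aulicino, D.-M. Nguyen and A. Wright, *Classification of higher rank orbit closures in $\mathcal H^{\rm odd}(4)$*, J. Eur. Math. Soc. 18 (2016); arXiv:1308.5879.

[BHM] M. Bainbridge, P. Habegger and M. Möller, *Teichmüller curves in genus three and just likely intersections in $\mathbf G_m^n\times\mathbf G_a^n$*, Publ. Math. IHÉS 124 (2016).

[CM] D. Chen and M. Möller, *Non-varying sums of Lyapunov exponents of Abelian differentials in low genus*, Geom. Topol. 16 (2012); arXiv:1104.3932.

[F1] S. Filip, *Semisimplicity and rigidity of the Kontsevich–Zorich cocycle*, Invent. Math. 205 (2016).

[F2] S. Filip, *Splitting mixed Hodge structures over affine invariant manifolds*, Ann. of Math. 183 (2016), 681–713; arXiv:1311.2350.

[M] M. Möller, *Linear manifolds in the moduli space of one-forms*, Duke Math. J. 144 (2008); arXiv:math/0703145.

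[MW] M. Mirzakhani and A. Wright, *Full-rank affine invariant submanifolds*, Duke Math. J. 167 (2018).

[NW] D.-M. Nguyen and A. Wright, *Non-Veech surfaces in $\mathcal H^{\rm hyp}(4)$ are generic*, Geom. Funct. Anal. 24 (2014); arXiv:1306.4922.

[W] A. Wright, *The field of definition of affine invariant submanifolds of the moduli space of abelian differentials*, Geom. Topol. 18 (2014).

[YZ] F. Yu and K. Zuo, *Weierstrass filtration on Teichmüller curves and Lyapunov exponents*, J. Mod. Dyn. 7 (2013).
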